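\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Cyclic codes with three, four or five weights]{Classification of a class of cyclic codes with three, four or five weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heng and Yue studied a class of $[q^k-1,k+1]$ cyclic codes over $\F_q$, $q=p^e$, whose weights depend on a divisor $d$ of $q-1$. They obtained optimal three-weight codes for $d=1$ and the weight distributions for $d\le4$. In this paper $d$ is arbitrary. We determine all three-weight codes in the class, all four-weight codes when $k\ge3$ or $q$ is odd, and all five-weight codes when $k\ge10$, together with their weight distributions. In particular, for $k\ge3$ there are four weights if and only if $d>1$ and $-1$ is a power of $p$ modulo $d$. The remaining four-weight case is equivalent to the open problem of classifying binary two-weight irreducible cyclic codes.
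\end{abstract}
\maketitle

\section{Introduction}
Let $q=p^e$ with $p$ prime. A linear code of length $n$ over $\F_q$ is \emph{cyclic} if it is closed under the cyclic shift. Such a code is an ideal of $\F_q[x]/(x^n-1)$ and is determined by its parity-check polynomial. If $A_i$ codewords have Hamming weight $i$, then $(A_0,\dots,A_n)$ is the weight distribution and $\sum A_iz^i$ is the weight enumerator. The code \emph{has $t$ weights} if exactly $t$ of $A_1,\dots,A_n$ are nonzero.

Many cyclic codes with a few weights have been found by evaluating Gauss sums. It is harder to show that a list of such codes is complete, because most Gauss sums cannot be evaluated. For two-weight irreducible cyclic codes, completeness of the known list is a conjecture of Schmidt and White \cite{SW}; see \cite{AL,FHLX} for special cases and \cite{PV} for a recent account.

Let $k\ge2$, $\Delta=\frac{q^k-1}{q-1}$, and let $\gamma$ be a primitive element of $\F_{q^k}$. Throughout, $e_1,e_2$ are positive integers with
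$$\gcd(\Delta,e_2)=1,\qquad \gcd(q-1,e_1,e_2)=1,$$
and $d=\gcd(q-1,ke_1-e_2)$. We study the $[q^k-1,k+1]$ cyclic code
\begin{equation}
\C=\C_{(\Delta e_1,e_2)}=\{c(a,b):a\in\F_q,\ b\in\F_{q^k}\}
\end{equation}
of Heng and Yue \cite{HY}, where
$$c(a,b)=\big(a\gamma^{\Delta e_1i}+\Tr_{q^k/q}(b\gamma^{e_2i})\big)_{i=0}^{q^k-2}.$$
The two coprimality conditions say only that $\C$ is not a repetition of a shorter cyclic code. The following is known.

(1) For $d=1$, the code meets the Griesmer bound and has weight enumerator
$$1+(q-1)(q^k-1)z^{q^k-q^{k-1}-1}+(q^k-1)z^{q^k-q^{k-1}}+(q-1)z^{q^k-1}.$$
This is due to Vega \cite{V1} for $k=2$ and to Heng and Yue \cite{HY} for all $k$. Vega \cite{V2} then proved that no other cyclic code of length $q^k-1$ has this enumerator.

(2) For $d=2,3,4$, the weight distributions and some four-weight cases are given in \cite{HY}, where $d\ge5$ is left as a problem.

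In this paper we prescribe only the \emph{number} of weights, and we put no restriction on $d$. Call $p$ \emph{semiprimitive modulo $d$} if $p^l\equiv-1\pmod d$ for some $l\ge1$. We prove the following.

(1) $\C$ has three weights if and only if $d=1$, or $k=2$, $q$ is even and $d=\frac{q-1}{2^s-1}$ for some $s$ (Theorem \ref{three}).

(2) For $k\ge3$, $\C$ has four weights if and only if $d>1$ and $p$ is semiprimitive modulo $d$ (Theorem \ref{four}).

(3) For $k=2$ and odd $q$, the same holds with exactly two further families: $d=\frac{q-1}2>1$, and $d=3$ with $q=3c^2-3c+1$ (Theorem \ref{fourodd}).

(4) For $k\ge10$, $\C$ has five weights if and only if $d\equiv3\pmod4$ is a prime and $p$ has order $\frac{d-1}2$ modulo $d$ (Theorem \ref{five}).

The sufficiency of these conditions follows from standard facts on Gauss sums, and the contribution is their necessity. The method of combining Parseval's identity, difference sets and Stickelberger's theorem comes from \cite{SW}. The main additional tool is Theorem \ref{key}, a lower bound for the spread of the $p$-adic valuations of Gauss sums which holds in every non-semiprimitive case. For $k=2$ and even $q$, we show that the four-weight problem is the binary case of the Schmidt--White problem (Theorem \ref{foureven}), which we do not solve.

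Section 2 collects the facts we need on character sums. Section 3 relates the weights of $\C$ to Gauss sums and proves the valuation bound. Section 4 contains the classification, and Section 5 says what remains open. We use the following notation.

\medskip
\begin{tabular}{ll}
$\Tr$, $N$ & trace and norm from $\F_{q^k}$ to $\F_q$,\\
$\delta=\gamma^\Delta$ & primitive element of $\F_q$,\\
$\zeta$ & primitive complex $d$-th root of unity,\\
$\chi$ & canonical additive character of $\F_q$,\\
$\varphi$ & multiplicative character of $\F_q$ with $\varphi(\delta)=\zeta$,\\
$\eta$ & quadratic character of $\F_q$ for odd $q$, with $\eta(0)=0$,\\
$f$ & order of $p$ modulo $d$,\\
$m$ & the integer $(q^{k-1}-1)/d$, which is prime to $p$,\\
$\{x\}$ & fractional part of $x$.
\end{tabular}

\section{Preliminaries}
\subsection{Gauss sums}
For a multiplicative character $\psi$ of $\F_q$, let $G(\psi)=\sum_{x\ne0}\psi(x)\chi(x)$. Then $G(\psi^p)=G(\psi)$, and $|G(\psi)|^2=q$ if $\psi$ is nontrivial. By the Davenport--Hasse theorem, the Gauss sum of $\psi\circ N$ over $\F_{q^k}$ is $(-1)^{k-1}G(\psi)^k$. For $d>1$ and $0\ne i\in\Z_d$, put
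$$\vartheta(i)=\sum_{r=0}^{e-1}\Big(\Big\{\frac{p^ri}d\Big\}-\frac12\Big),\qquad \mu=\max_{i\ne0}|\vartheta(i)|,\qquad P=p^{2\mu}.$$
Note that $\vartheta(-i)=-\vartheta(i)$, and that replacing $e$ by $f$ multiplies $\vartheta$ by $f/e\le1$.

\begin{lem}[Stickelberger; see {\cite[Ch.~11]{BEW}}]\label{stick}
The $p$-adic valuation has an extension $v$ to $\overline\Q$, with $v(p)=1$, such that $v(G(\varphi^i))=\frac e2+\vartheta(i)$ for all $0\ne i\in\Z_d$.
\end{lem}

\begin{lem}[\cite{BEW,DY}]\label{semi}
Let $d\ge3$, let $l$ be the least positive integer with $p^l\equiv-1\pmod d$, and write $e=2ls$. There is $\epsilon=\pm1$ with $\epsilon^d=1$ such that $G(\varphi^i)=(-1)^{s-1}\epsilon^i\sqrt q$ for all $0\ne i\in\Z_d$.
\end{lem}

\subsection{Two further character sums}
\begin{lem}[Hasse; see {\cite[Thm.~5.41]{LN}}]\label{hasse}
If $q$ is odd and $F\in\F_q[x]$ is a cubic with distinct roots, then $|\sum_{x\in\F_q}\eta(F(x))|\le2\sqrt q$.
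\end{lem}

The next lemma follows from $L(1,\psi)\ne0$ and the P\'olya--Vinogradov inequality.

\begin{lem}[\cite{Da}]\label{dir}
If $\ell$ is a prime and $\psi$ is a character modulo $\ell$ with $\psi(-1)=-1$, then $B_\psi=\frac1\ell\sum_{t=1}^{\ell-1}t\psi(t)$ satisfies $0<|B_\psi|\le\sqrt\ell\log\ell$.
\end{lem}

\subsection{Cyclotomic classes and Fourier transforms}
The cyclotomic classes of order $d$ of $\F_q$ are $C_j=\delta^j\langle\delta^d\rangle$, $j\in\Z_d$. For a real function $X$ on $\Z_d$, put $\widehat X(i)=\sum_jX_j\zeta^{ij}$. Then
\begin{equation}\label{pars}
dX_j=\sum_i\widehat X(i)\zeta^{-ij},\qquad d\sum_jX_jX_{j+g}=\sum_i|\widehat X(i)|^2\zeta^{ig}.
\end{equation}
We identify subsets $A,B\subseteq\Z_d$ with their indicator functions, and write
$$\lambda_A(g)=|A\cap(A+g)|,\qquad \nu_{A,B}(g)=|A\cap(B+g)|+|A\cap(B-g)|.$$

\begin{lem}\label{ds}
If $d\ge3$, $D\subseteq\Z_d$ and $|\widehat D(i)|^2=n$ for all $i\ne0$, then $n$ is an integer and $4n\le d+1$.
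\end{lem}
\begin{proof}
By \eqref{pars}, the algebraic integer $n$ equals $|D|(d-|D|)/(d-1)$. So $n\in\Z$ and $4n\le d^2/(d-1)<d+2$.
\end{proof}

\section{Weights of the cyclic code $\C_{(\Delta e_1,e_2)}$}
Let $H=\langle\gamma^d\rangle$, so that $\gamma^jH=N^{-1}(C_j)$. For $j\in\Z_d$, put
$$M_j=|\{x\in\gamma^jH:\Tr(x)=1\}|.$$

\begin{lem}\label{weights}
We have $\gcd(k,d)=1$. The nonzero codewords of $\C$ consist of $q-1$ words of weight $q^k-1$, $q^k-1$ words of weight $q^k-1-dm$, and, for each $j\in\Z_d$, $(q-1)(q^k-1)/d$ words of weight $q^k-1-dM_j$. So the number of weights of $\C$ is the size of the set $\{0,m,M_0,\dots,M_{d-1}\}$.
\end{lem}
\begin{proof}
The integer $e_3=e_2-\Delta e_1$ is prime to $\Delta$, and $\Delta\equiv k\pmod{q-1}$. Hence $\gcd(e_3,q^k-1)=\gcd(e_3,q-1)=d$ and $\gcd(d,k)=\gcd(d,\Delta)=1$. Dividing the $i$-th coordinate of $c(a,b)$ by $\delta^{e_1i}$ gives $a+\Tr(b\gamma^{e_3i})$, and $\gamma^{e_3i}$ runs $d$ times through $H$. So $c(a,b)$ has weight
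$$q^k-1-d\,|\{x\in H:\Tr(bx)=-a\}|.$$
The set here is empty if $a\ne0=b$. It has $M_j$ elements if $ab\ne0$ and $-b/a\in\gamma^jH$. Since $\gcd(d,\Delta)=1$, the group $\F_q^*$ permutes the cosets of $H$ transitively. So each coset contains $m$ elements of trace zero, which settles the case $a=0\ne b$.
\end{proof}

Put $E_i=\widehat M(i)$. These are Eisenstein sums \cite[Ch.~12]{BEW}, and formula \eqref{eis} below is equivalent to the weight formula of \cite{HY}.

\begin{lem}\label{basic}
We have $E_0=q^{k-1}$. For $i\ne0$,
\begin{gather}
E_i=(-1)^{k-1}G(\varphi^i)^k/G(\varphi^{ki}),\qquad |E_i|^2=q^{k-1},\label{eis}\\
v(E_i)=\frac{e(k-1)}2+k\vartheta(i)-\vartheta(ki)=\sum_{r=0}^{e-1}\Big\lfloor k\Big\{\frac{p^ri}d\Big\}\Big\rfloor.\label{val}
\end{gather}
Moreover,
\begin{equation}\label{second}
\sum_jM_j(M_j-m)=q^{k-1}.
\end{equation}
The function $M$ is nonconstant if $d>1$, and all $M_j$ are positive if $k\ge3$.
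\end{lem}
\begin{proof}
We have $E_i=\sum_{\Tr(x)=1}\varphi^i(N(x))$. For $i\ne0$, the restriction of $\varphi^i\circ N$ to $\F_q^*$ is the nontrivial character $\varphi^{ki}$. Grouping the terms of the Gauss sum of $\varphi^i\circ N$ by the value of $\Tr(x)$ shows that it equals $G(\varphi^{ki})E_i$. This gives \eqref{eis}, and Lemma \ref{stick} gives \eqref{val}.

By \eqref{pars}, $\sum M_j^2=q^{k-1}(m+1)$, which gives \eqref{second}. For $d>1$, $M$ is nonconstant because $E_1\ne0$. For $k\ge3$, we have $dM_j\ge q^{k-1}-(d-1)q^{(k-1)/2}>0$ because $d<q$.
\end{proof}

\begin{lem}\label{poly}
Let $d>1$.

(a) If some $M_j$ is prime to $p$, in particular if some $M_j=m$, then $M$ takes each value at most $(d-1)/k$ times.

(b) If $p\equiv1\pmod d$, then $M$ takes at least $\min(d,k+1)$ values.
\end{lem}
\begin{proof}
(a) By \eqref{val}, $v(E_i)>0$ for $d/k\le i<d$. Also $v(E_0)>0$. So in the residue field of $v$ we have $dM_j=F(\zeta^{-j})$, where $F(T)=\sum_{1\le i\le(d-1)/k}E_iT^i$. The reduction of $F$ is nonzero by hypothesis, and it has no constant term. So it takes each value at most $(d-1)/k$ times. The $\zeta^{-j}$ remain distinct in the residue field because $p\nmid d$.

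(b) Here $v(E_i)=e\lfloor ki/d\rfloor$ for $0<i<d$. If $k<d$, then $v(E_1)=0$ and (a) applies. If $k>d$ and $j\ne j'$, the term $i=1$ is the only term of least valuation in $d(M_j-M_{j'})=\sum_{i\ne0}E_i(\zeta^{-ij}-\zeta^{-ij'})$. So $M_j\ne M_{j'}$.
\end{proof}

\begin{lem}\label{height}
Let $d>1$, and let $\tau$ be the greatest common divisor of the differences $M_j-M_0$. Then $q^{k-1}/\tau^2\ge P^{k-1}$.
\end{lem}
\begin{proof}
For $i\ne0$, $E_i/\tau$ is an algebraic integer. So $\tau^2\mid q^{k-1}$ and $\tau=p^{v(\tau)}\le p^{v(E_i)}$. Choose $i$ with $\vartheta(i)=-\mu$. Then $v(E_i)\le(k-1)(\frac e2-\mu)$ by \eqref{val}.
\end{proof}

We now bound $P$ from below. The next lemma and theorem concern only $q$ and its divisor condition $d\mid q-1$, not the code. Inequality \eqref{sw} is a relaxed form of the equation by which Schmidt and White \cite{SW} characterize two-weight codes.

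\begin{lem}\label{bose}
Suppose that $p$ is not semiprimitive modulo $d$ and that $d\mid\frac{p^f-1}{p-1}$. Then $P_0=p^{2\mu f/e}$ is an integral power of $p$, $P_0\ge p$, and $d\le P_0^2+P_0+1$.
\end{lem}
\begin{proof}
We may assume $e=f$. Since $\F_p^*\subseteq C_0$, the periods $\pi_j=\sum_{x\in C_j}\chi(x)$ are rational integers. Their sum is $-1$, and $\widehat\pi(i)=G(\varphi^i)$. The number $\theta=\min_{i\ne0}v(G(\varphi^i))=\frac f2-\mu$ is an integer, because $p$ is unramified in $\Q(\zeta)$. Thus $P_0=p^{f-2\theta}$ is an integral power of $p$.

By \eqref{pars}, the $\pi_j$ are congruent to one another modulo $p^\theta$. Write $\pi_j=c+p^\theta Y_j$ with integers $c$ and $Y_j$, choosing $c$ so that $S=\sum Y_j$ satisfies $|S|\le d/2$. Then $p^\theta S\equiv-1\pmod d$, and $|\widehat Y(i)|^2=P_0$ for $i\ne0$. So $d\sum Y_j^2=S^2+(d-1)P_0$. Since $\sum Y_j^2\ge|S|$, we get
\begin{equation}\label{sw}
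S^2\equiv P_0\pmod d,\qquad |S|(d-|S|)\le(d-1)P_0.
\end{equation}

Suppose $d>P_0^2+P_0+1$. Then $(P_0+1)(d-P_0-1)>(d-1)P_0$, so $|S|\le P_0$. Hence $|S^2-P_0|<d$, which forces $S^2=P_0$. It follows that $f$ is even and $p^{f/2}=p^\theta|S|\equiv\pm1\pmod d$. The sign $+$ contradicts the definition of $f$, and the sign $-$ makes $p$ semiprimitive.

Finally, $P_0=1$ would give $d=3$ and $f=1$, contrary to $d\mid\frac{p^f-1}{p-1}$.
\end{proof}

\begin{thm}\label{key}
If $p$ is not semiprimitive modulo $d$, then $P^3>d$. If in addition $3\nmid d$, then $4P^2>d+1$.
\end{thm}
\begin{proof}
Let $g=\gcd(d,p-1)$. If $g\ge3$, then $\vartheta(d/g)=e(\frac1g-\frac12)$. So $P^3\ge q$ if $g=3$, and $P^2\ge q$ if $g\ge4$. As $q>d$, we may assume $g\le2$. Then the odd part of $d$ divides $\frac{p^f-1}{p-1}$.

Let $2^t\,\|\,d$, and suppose first that $t\ge2$. Then $2^s\,\|\,p+1$ with $s\ge2$. If $s<t$, then $p\equiv2^s-1$ has order two modulo $2^{s+1}$, and
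$$\vartheta(d/2^{s+1})=\frac e2\Big(\frac1{2^{s+1}}+\frac{2^s-1}{2^{s+1}}-1\Big)=-\frac e4.$$
So again $P^2\ge q$, and we are done. If $s\ge t$, then $f$ is even and $2^t\mid p+1\mid\frac{p^f-1}{p-1}$. In this case, and also when $t=0$, put $d'=d$. When $t=1$, put $d'=d/2$.

In each of these cases $p$ has order $f$ modulo $d'$, it is not semiprimitive modulo $d'$, and $d'\mid\frac{p^f-1}{p-1}$. Passing from $d$ to $d'$ does not increase $\mu$. So Lemma \ref{bose} gives $p\le P_0\le P$ with $d'\le P_0^2+P_0+1$. Therefore $d+1\le2P_0^2+2P_0+3<4P_0^2$. Also $d<P_0^3$, since $P_0\ge3$ when $d=2d'$.
\end{proof}

For $k=2$ the numbers $M_j$ have a more concrete form.

\begin{lem}\label{k2}
Let $k=2$, so that $d$ is odd and $m=|C_j|$.

(a) If $q$ is even, then $M_j=2\,|\{c\in C_j:\Tr_{q/2}(c)=1\}|$.

(b) If $q$ is odd, then $(M_j-m)_j$ is a cyclic shift of $(x_j)_j$, where
$$x_j=-\sum_{c\in C_j}\eta(1-c).$$
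Here $x_0$ is odd and $|x_0|\le m-1$, while $m$ and all other $x_j$ are even.
\end{lem}
\begin{proof}
The number of elements of $\F_{q^2}$ with trace $1$ and norm $c$ is $2$, $1$ or $0$ according as $T^2-T+c$ is irreducible over $\F_q$, has a double root, or has two roots in $\F_q$. For even $q$ there is no double root, and irreducibility means $\Tr_{q/2}(c)=1$. For odd $q$ the number is $1-\eta(1-4c)$. The sum $x_j$ has $m$ nonzero terms if $j\ne0$, and $m-1$ if $j=0$.
\end{proof}

\section{The codes $\C_{(\Delta e_1,e_2)}$ with a few weights and their weight distributions}
\subsection{Three weights}
\begin{thm}\label{three}
The code $\C$ has at least three weights. It has exactly three if and only if either $d=1$, or $k=2$, $q$ is even and $d=\frac{q-1}{2^s-1}$ for some $s\mid e$. In the second case the weight distribution is given in Table 1.
\end{thm}

\begin{center}\small
Table 1. Three-weight codes with $k=2$ and $d=(q-1)/(2^s-1)$\\[2pt]
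\begin{tabular}{cc}\hline
Weight & Frequency\\\hline
$0$ & $1$\\
$q^2-q-d$ & $(q^2-1)(q-q/2^s)$\\
$q^2-q$ & $q^2-1$\\
$q^2-1$ & $(q^2-1)q/2^s-q(q-1)$\\\hline
\end{tabular}
\end{center}

\begin{proof}
By \eqref{second}, some $M_j$ lies outside $\{0,m\}$. So there are at least three weights, and exactly three if $d=1$.

Suppose $d>1$ and there are exactly three. Then $M$ takes a single value $\beta\notin\{0,m\}$, say $u$ times, and $u\beta(\beta-m)=q^{k-1}$. So $\beta$ and $\beta-m$ are powers of $p$. Since $p\nmid m$, we get $\beta-m=1$ and $\beta=p^s$. Now $u\beta=q^{k-1}=\sum M_j$, so the remaining $M_j$ are zero. Since $M$ is nonconstant, the value $0$ occurs, and Lemma \ref{basic} gives $k=2$. If $q$ were odd, Lemma \ref{k2}(b) would give $u=1$, hence $m=q-1$ and $d=1$. So $q$ is even and $m=2^s-1$.

Conversely, in this case $C_0=\F_{2^s}^*$. By Lemma \ref{k2}(a), each $M_j$ is $0$ or $2^s$. The latter occurs $q/2^s$ times, and Lemma \ref{weights} gives Table 1.
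\end{proof}

\begin{rem}
In the second case $H\cup\{0\}$ is a maximal arc of Denniston \cite{De}. Codes from these arcs are studied in \cite{DDT}. The case $q=4$, $d=3$ was noticed in \cite{HY}.
\end{rem}

\begin{exa}
For $q=8$, $k=2$, $e_1=4$, $e_2=1$, we have $d=7$. Table 1 gives the enumerator $1+252z^{49}+63z^{56}+196z^{63}$.
\end{exa}

\subsection{Four weights, $k\ge3$}
\begin{lem}\label{semidist}
Let $k\ge2$, $d>1$, and let $p$ be semiprimitive modulo $d$. Put $\varepsilon=1$ if $d=2$, and $\varepsilon=(-1)^{s(k-1)}$ with $s$ as in Lemma \ref{semi} if $d\ge3$. Then the weight distribution of $\C$ is given in Table 2.
\end{lem}

\begin{center}\small
Table 2. The semiprimitive case\\[2pt]
\begin{tabular}{cc}\hline
Weight & Frequency\\\hline
$0$ & $1$\\
$q^k-q^{k-1}-1-\varepsilon(d-1)q^{(k-1)/2}$ & $(q-1)(q^k-1)/d$\\
$q^k-q^{k-1}-1+\varepsilon q^{(k-1)/2}$ & $(d-1)(q-1)(q^k-1)/d$\\
$q^k-q^{k-1}$ & $q^k-1$\\
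$q^k-1$ & $q-1$\\\hline
\end{tabular}
\end{center}

\begin{proof}
For $d\ge3$, Lemma \ref{semi} and \eqref{eis} give $E_i=\varepsilon q^{(k-1)/2}$ for all $i\ne0$. Apply \eqref{pars} and Lemma \ref{weights}. For $d=2$ we have $E_1=\pm q^{(k-1)/2}$, and both signs give the same table.
\end{proof}

\begin{thm}\label{four}
Let $k\ge3$. Then $\C$ has four weights if and only if $d>1$ and $p$ is semiprimitive modulo $d$. The weight distribution is then given in Table 2.
\end{thm}
\begin{proof}
Sufficiency follows from Lemma \ref{semidist} and Theorem \ref{three}.

Suppose $\C$ has four weights. Then $d>1$, and $M$ takes exactly two values outside $\{0,m\}$. It does not take the value $0$, by Lemma \ref{basic}. If it took the value $m$, Lemma \ref{poly}(a) would give $d\le3(d-1)/k<d$. So $M=\alpha+\tau D$ for a constant $\alpha$ and a subset $D\subseteq\Z_d$, with $\tau$ as in Lemma \ref{height}. Thus $|\widehat D(i)|^2=q^{k-1}/\tau^2$ for all $i\ne0$.

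If $p$ is not semiprimitive modulo $d$, then $d\ge3$, and Lemmas \ref{ds} and \ref{height} give $4P^{k-1}\le d+1$. For $k\ge4$ this contradicts the first bound of Theorem \ref{key}. For $k=3$ we have $3\nmid d$, and it contradicts the second.
\end{proof}

\begin{exa}
For $q=16$, $k=3$, $e_1=2$, $e_2=1$, we have $d=5$. Table 2 gives the enumerator $1+12285z^{3775}+4095z^{3840}+49140z^{3855}+15z^{4095}$.
\end{exa}

\subsection{Four weights, $k=2$}
First let $q$ be odd and $d>1$. Let $x_j$ be as in Lemma \ref{k2}(b), and put $b=x_0$. For $i\ne0$, $\widehat x(i)$ is $E_i$ times a root of unity. So Lemma \ref{basic} and \eqref{pars} give
\begin{equation}\label{mom}
\sum_jx_j=1,\qquad\sum_jx_j^2=q-m,\qquad\sum_jx_jx_{j+g}=-m\quad(g\ne0).
\end{equation}
Reducing the last equation modulo $4$ gives
\begin{equation}\label{mod4}
x_g+x_{-g}\equiv m\pmod4\qquad(g\ne0).
\end{equation}

\begin{lem}\label{third}
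We have $|m^2-3b-\sum_jx_j^3|\le2(m-1)(m-2)\sqrt q$.
\end{lem}
\begin{proof}
Expanding the cubes and adding the terms with $c=0$ gives
$$m^2-\sum_jx_j^3=\sum_{s,t\in C_0}\ \sum_{c\in\F_q}\eta\big((1-c)(1-sc)(1-tc)\big).$$
The inner sum is $0$ for $s=t=1$. For $s=1\ne t$ it is $-\eta(1-t)$, and these pairs contribute $b$ in total. So do the pairs with $t=1\ne s$, and those with $s=t\ne1$. Lemma \ref{hasse} applies to the other $(m-1)(m-2)$ pairs.
\end{proof}

Suppose that $\C$ has four weights. Since $b$ is odd, $b\notin\{0,-m\}$. So the $x_j$ with $j\ne0$ take exactly one value $a\notin\{0,-m\}$, and $a$ is even. Let $D$, $Z$, $O$ be the sets of those $j$ for which $x_j$ equals $a$, $-m$, $0$, respectively. Lemma \ref{poly}(a) shows that $|O|\le(d-1)/2$. With $\nu=\nu_{D,Z}$, the last equation of \eqref{mom} reads
\begin{equation}\label{corr}
a^2\lambda_D(g)+m^2\lambda_Z(g)+b(x_g+x_{-g})+m=am\,\nu(g)\qquad(g\ne0).
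\end{equation}

\begin{lem}\label{noZ}
In this situation, if $m\ge4$, then $Z$ is empty.
\end{lem}
\begin{proof}
Put $u=|D|$, $w=|Z|$ and $y=1-b$, so that $y$ is even and $2-m\le y\le m$. Assume $w\ge1$. By \eqref{mom},
$$au=mw+y,\qquad a^2u+m^2w+b^2-1=m(d-1)\le2m(u+w).$$
In particular $a>0$. Eliminating $w$ from the inequality gives
$$u(a-2)(a+m)\le y(m-y).$$
Hence $y\ge0$ and $au\ge m$. If $a\ge4$, the left side is at least $\frac12au(a+m)>m^2/2$, which is impossible. So $a=2$, and \eqref{mom} gives
\begin{equation}\label{qL}
2u=mw+y,\qquad q=L+y^2-1,\quad\text{where }L=(m+2)(mw+1).
\end{equation}

\emph{Case 1: $w\ge2$.} Choose $g\ne0$ with $\lambda_Z(g)\ge1$. Then $\nu(g)\le2(w-1)$, and \eqref{corr} gives
$$m^2+m+b(x_g+x_{-g})\le4m(w-1).$$
Since $1-m\le b\le1$, we have $b(x_g+x_{-g})>-4m$, so $4w>m+1$. If $m\equiv2\pmod4$, then \eqref{mod4} gives $x_g+x_{-g}\in\{2,-m\}$, so $b(x_g+x_{-g})>-2m$ and $4w>m+3$. For either residue of $m$ modulo $4$ we obtain $4w\ge m+4$, that is, $L\ge L_0:=(m+2)^3/4$.

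On the other hand, $\sum x_j^3=8u+b^3-m^3w$, so
$$m^2-3b-\sum_jx_j^3=(m-2)L+y(y-1)(y-2)\ge(m-2)L.$$
Lemma \ref{third} gives $L^2\le4(m-1)^2q\le4(m-1)^2(L+m^2-1)$. Since $L^2/(L+m^2-1)$ increases with $L$,
$$L_0^2\le4(m-1)^2(L_0+m^2-1).$$
This fails for $m\ge14$, where $L_0>5m^2$. It also fails for the smaller even $m$:
\begin{center}\small
\begin{tabular}{c|ccccc}
$m$ & 4 & 6 & 8 & 10 & 12\\\hline
left side & 2916 & 16384 & 62500 & 186624 & 470596\\
right side & 2484 & 16300 & 61348 & 172044 & 401236
\end{tabular}
\end{center}

\emph{Case 2: $Z=\{t\}$.} By \eqref{mod4}, $x_{-t}=0$. So \eqref{corr} at $g=t$ becomes $4\lambda_D(t)+ym=2m\nu(t)$, where $\nu(t)$ is $1$ if $2t\in D$ and $0$ otherwise. Hence $y\in\{0,2\}$. By \eqref{qL}, $d=m+3+y^2/m$. The value $y=2$ would force $m=4$ and $d=8$, but $d$ is odd. So $y=0$, $b=1$, $d=m+3$ and $u=m/2$.

For each of the $m$ elements $g\ne0,\pm t$, the left side of \eqref{corr} is positive, so $\nu(g)\ge1$. Since $\sum_{g\ne0}\nu(g)=2u=m$, we get $\nu(g)=1$ for these $g$, and $\nu(t)=0$. This has three consequences:

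(i) $0,t,2t\notin D$, and $\lambda_D(t)=0$;

(ii) for $j\ne0,t,2t$, exactly one of $j$ and $2t-j$ lies in $D$;

(iii) $4\lambda_D(g)+x_g+x_{-g}=m$ for $g\ne0,\pm t$.

Let $m\equiv0\pmod4$. Then $D=-D$ by \eqref{mod4}. So for $j\ne0,t,2t$, exactly one of $j$ and $j-2t$ lies in $D$. If $3t=0$, this is impossible on a nontrivial coset of $\{0,t,2t\}$, and such a coset exists because $d>3$. If $3t\ne0$, then $\lambda_D(2t)=0$ and $x_{2t}=x_{-2t}=0$, contrary to (iii).

Let $m\equiv2\pmod4$, so that $m\ge6$. By \eqref{mod4}, exactly one of $\pm j$ lies in $D$ for $j\ne0,\pm t$. Together with (i) and (ii), this shows that $j-2t\in D$ whenever $j\in D$ and $j\ne3t$. Thus $\lambda_D(2t)\ge m/2-1$. If $3t=0$, this contradicts $\lambda_D(2t)=\lambda_D(t)=0$. If $3t\ne0$, then (iii) gives $2m-4\le m$, which is false.
\end{proof}

\begin{thm}\label{fourodd}
Let $k=2$ and let $q$ be odd. Then $\C$ has four weights if and only if $d>1$ and one of the following holds:

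(a) $p$ is semiprimitive modulo $d$;

(b) $d=(q-1)/2$;

(c) $d=3$ and $q=3c^2-3c+1$ for an integer $c\ge2$.

\noindent The weight distributions are given in Tables 2, 3 and 4, respectively.
\end{thm}

\begin{center}\small
Table 3. The case $k=2$, $d=(q-1)/2$, with $b=-\eta(2)$\\[2pt]
\begin{tabular}{cc}\hline
Weight & Frequency\\\hline
$0$ & $1$\\
$(q-1)^2$ & $(q^2-1)(q-1-2b)/4$\\
$q^2-q-bd$ & $2(q^2-1)$\\
$q^2-q$ & $(q^2-1)(q-1)/2$\\
$q^2-1$ & $q-1+(q^2-1)(q-5+2b)/4$\\\hline
\end{tabular}

\medskip
Table 4. The case $k=2$, $d=3$, $q=3c^2-3c+1$\\[2pt]
\begin{tabular}{cc}\hline
Weight & Frequency\\\hline
$0$ & $1$\\
$q^2-q-3c$ & $(q-1)(q^2-1)/3$\\
$q^2-q+3(c-1)$ & $(q-1)(q^2-1)/3$\\
$q^2-q$ & $(q+2)(q^2-1)/3$\\
$q^2-1$ & $q-1$\\\hline
\end{tabular}
\end{center}

\begin{proof}
Suppose $\C$ has four weights, so that $d>1$. If $m=2$, we are in case (b). Otherwise $Z$ is empty by Lemma \ref{noZ}.

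If $O$ is also empty, then $\widehat x(i)=b-a$ for $i\ne0$, and so $\tau^2=(b-a)^2=q$. Lemma \ref{height} gives $P=1$, and Theorem \ref{key} gives (a).

Let $O$ be nonempty, and put $r=(d-1)/2$. Then $|D|\le r$ by Lemma \ref{poly}(a), while \eqref{corr} shows that $x_g+x_{-g}\ne0$ for all $g\ne0$. So $D$ contains exactly one element of each pair $\pm g$. Hence, for $i\ne0$, $\widehat x(i)$ and $\widehat x(-i)$ are the two roots of $T^2-(2b-a)T+q$.

Since $M$ takes the value $m$, some $E_i$ has valuation zero. So one root $\rho$ has $v(\rho)=0$, and the other has $v(\bar\rho)>0$. By \eqref{val}, $v(\widehat x(-i))>0$ for $1\le i\le r$. Therefore $\widehat x(i)=\rho$ for $1\le i\le r$. If $r\ge2$, the automorphism $\zeta\mapsto\zeta^2$ sends $\widehat x(1)$ to $\widehat x(2)$ and so fixes $\rho$. But it also sends $\rho=\widehat x(r)$ to $\widehat x(-1)=\bar\rho$, a contradiction. So $d=3$, and the $x_j$ are $0,c,1-c$ for some $c\ge2$. Now \eqref{mom} gives $q=3c^2-3c+1$.

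For the converse it suffices to establish the tables, since Theorem \ref{three} excludes three weights. Case (a) is Lemma \ref{semidist}.

In case (b) we have $C_0=\{\pm1\}$, $x_0=-\eta(2)=b$, and $x_j\in\{0,\pm2\}$ for $j\ne0$. By \eqref{mom}, the values $2,-2,0$ occur $\frac{q-1-2b}8$, $\frac{q-5+2b}8$, $\frac{q-3}4$ times. This gives Table 3.

In case (c), $\kappa=c+(1-c)\zeta$ has norm $q$ and is not divisible by $p$. So $p$ splits in $\Z[\zeta]$, that is, $p\equiv1\pmod3$. By \eqref{val}, $v(\widehat x(1))=0$, so $\widehat x(1)$ also has norm $q$ and is not divisible by $p$. Hence it is a unit multiple of $\kappa$ or $\bar\kappa$. All three numbers are $\equiv1\pmod{1-\zeta}$, so the unit is a power of $\zeta$. Since $\sum x_j=1$, the $x_j$ are $0,c,1-c$ in some order. This gives Table 4.
\end{proof}

The codes in case (c) were found in \cite{HY}, in a different parametrization.

\begin{exa}
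For $q=11$, $k=2$, $e_1=3$, $e_2=1$, we have $d=5$. Table 3 gives the enumerator $1+240z^{100}+240z^{105}+600z^{110}+250z^{120}$.
\end{exa}

\begin{thm}\label{foureven}
Let $k=2$ and let $q$ be even. Let
$$\mathcal B_m=\{(\Tr_{q/2}(c\,\delta^{di}))_{i=0}^{m-1}:c\in\F_q\}$$
be the binary irreducible cyclic code of length $m=(q-1)/d$. If $\mathcal B_m$ has $t$ weights, then $\C$ has $t+2$ weights.
\end{thm}
\begin{proof}
By Lemma \ref{k2}(a), the nonzero $M_j$ are twice the nonzero weights of $\mathcal B_m$. None of them equals $m$, which is odd. Apply Lemma \ref{weights}.
\end{proof}

\begin{rem}
Every odd $m$ occurs here: take an even $q\equiv1\pmod m$, $d=(q-1)/m$, $e_1=(d+1)/2$ and $e_2=1$. So the four-weight problem for $k=2$ and even $q$ is the same as the classification of binary two-weight irreducible cyclic codes. The conjecture of \cite{SW} predicts four weights exactly when $u=(2^{\dim\mathcal B_m}-1)/m$ exceeds $1$ and $2$ is semiprimitive modulo $u$.
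\end{rem}

\subsection{Five weights}
\begin{lem}\label{osc}
Let $d\equiv3\pmod4$ be a prime, and let $f$ be odd with $1<f<\frac{d-1}2$. Let $\omega$ be the maximum of $|\vartheta(ti)-\vartheta(i)|$ over all $i\ne0$ and all nonzero squares $t$ modulo $d$. Then $3p^{9\omega}>d$.
\end{lem}
\begin{proof}
We may assume $e=f$. Since $f>1$, we have $d\mid\frac{p^f-1}{p-1}$. As in Lemma \ref{bose}, the $G(\varphi^i)$ with $i\ne0$ are then the conjugates of $G(\varphi)\in\Z[\zeta]$, and so $\omega$ is an integer.

There is an odd character $\psi$ modulo $d$ which is trivial on $p$ but not on all squares. By Lemma \ref{dir}, $\sum_i\psi(i)\vartheta(i)=fB_\psi\ne0$. So there is a square $t$ such that $\vartheta(ti)\ne\vartheta(i)$ for some $i$, and $\omega\ge1$.

Put $U=p^\omega G(\varphi^t)/G(\varphi)$. The number $qU$ is an algebraic integer, and every conjugate of $U$ has $v\ge0$. So $U\in\Z[\zeta]$. Every conjugate of $U$ has absolute value $p^\omega$, and one of them has valuation different from $\omega$. So $U\notin\Q$.

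Write $U=\widehat Y(1)$ with integers $Y_j$. Reducing $U\bar U=p^{2\omega}$ modulo $1-\zeta$ gives $\sum Y_j\equiv\pm p^\omega\pmod d$. After adding a constant to $Y$, we have $\sum Y_j=\pm p^\omega$, and then $\sum Y_j^2=p^{2\omega}$ by \eqref{pars}. Since $\zeta\mapsto\zeta^p$ fixes $U$, we have $Y_{pj}=Y_j$. Since $U\notin\Q$, some $Y_j$ with $j\ne0$ is nonzero. Therefore $f\le p^{2\omega}$.

Suppose $d\ge3p^{9\omega}$, so that $d\ge1536$ and $f\le(d/3)^{2/9}$. The means of $\vartheta$ on the squares and on the nonsquares are $\pm fB_\psi/(d-1)$, where $\psi$ is now the Legendre symbol. By Lemma \ref{dir}, their absolute value is at most
$$(d/3)^{2/9}\,\frac{\sqrt d\log d}{d-1}<1.$$
Hence $\mu<1+\omega\le2\omega$. Lemma \ref{bose} now gives $d\le3p^{4\mu}<3p^{8\omega}$, a contradiction.
\end{proof}

\begin{thm}\label{five}
Let $k\ge10$. Then $\C$ has five weights if and only if $d\equiv3\pmod4$ is a prime and $f=\frac{d-1}2$. This condition is sufficient for every $k\ge3$. When it holds, $E_1=\frac12(R+S\sqrt{-d})$ with $R,S\in\Z$, and the weight distribution is given in Table 5.
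\end{thm}

\begin{center}\small
Table 5. Five-weight codes\\[2pt]
\begin{tabular}{cc}\hline
Weight & Frequency\\\hline
$0$ & $1$\\
$q^k-q^{k-1}-1-(d-1)R/2$ & $(q-1)(q^k-1)/d$\\
$q^k-q^{k-1}-1+(R+dS)/2$ & $(d-1)(q-1)(q^k-1)/(2d)$\\
$q^k-q^{k-1}-1+(R-dS)/2$ & $(d-1)(q-1)(q^k-1)/(2d)$\\
$q^k-q^{k-1}$ & $q^k-1$\\
$q^k-1$ & $q-1$\\\hline
\end{tabular}
\end{center}

\begin{proof}
The map $x\mapsto x^p$ shows that $M_{pj}=M_j$. Under the stated condition, $M$ is therefore constant on the nonzero squares and on the nonsquares. So $E_1$ is an integer of $\Q(\sqrt{-d})$, and \eqref{pars} gives Table 5. For $k\ge3$, Theorems \ref{three} and \ref{four} exclude fewer than five weights.

Conversely, let $k\ge10$ and let $\C$ have five weights. By Theorems \ref{three} and \ref{four}, $p$ is not semiprimitive modulo $d$. By Lemmas \ref{basic} and \ref{poly}(a), $M$ takes neither the value $0$ nor the value $m$. So it takes exactly three values, and
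$$M=\alpha+\tau X,\qquad X=aA+bB.$$
Here $\alpha$ is a constant, $0<a<b$ are coprime integers, and $A,B$ are disjoint nonempty sets with $A\cup B\ne\Z_d$. By Lemma \ref{height} and Theorem \ref{key}, for $i\ne0$,
\begin{equation}\label{big}
|\widehat X(i)|^2=q^{k-1}/\tau^2\ge P^{k-1}>d^3.
\end{equation}

\emph{Step 1: $d$ is a power of a prime $\ell\equiv3\pmod4$.} By \eqref{pars} and \eqref{big},
$$(d-1)d^3<d\sum_j(X_j-b/2)^2\le d^2b^2/4,$$
so $b>d$. Also, $a^2\lambda_A(g)+ab\,\nu_{A,B}(g)+b^2\lambda_B(g)$ is independent of $g\ne0$. The functions $\lambda_A$ and $\nu_{A,B}$ take values in $[0,d]$. Reducing modulo $b$ shows that $\lambda_A$ is constant for $g\ne0$. Reducing modulo $b^2$ then shows the same for $\nu_{A,B}$, and hence for $\lambda_B$.

Thus $|\widehat A(i)|^2$, $|\widehat B(i)|^2$ and $2\,\mathrm{Re}(\widehat A(i)\overline{\widehat B(i)})$ are integers independent of $i\ne0$. By Lemma \ref{ds}, $0<|\widehat B(i)|^2\le d/3$. So for every $i\ne0$, the number $\rho_i=\widehat A(i)/\widehat B(i)$ and its conjugate are the roots of one fixed rational quadratic polynomial. If they were real, the function $A-\rho_1B$ would be constant, although it takes the values $0$ and $1$. So they generate an imaginary quadratic field. Taking $i=d/\ell$ shows that this field lies in the $\ell$-th cyclotomic field for every prime $\ell\mid d$. Hence $\ell\equiv3\pmod4$, the field is $\Q(\sqrt{-\ell})$, and $\ell$ is unique. Moreover, for a unit $t$ of $\Z_d$, $\rho_{ti}$ is $\rho_i$ or $\bar\rho_i$ according as $(\frac t\ell)$ is $1$ or $-1$.

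\emph{Step 2: $d=\ell$.} Put $\Lambda=\log_p(d/3)$ and, for $i\ne0$,
$$\Theta(i)=k\vartheta(i)-\vartheta(ki)=\tfrac12v(E_i/\bar E_i),\qquad c(i)=\tfrac12v\Big(\frac{b+a\rho_i}{b+a\bar\rho_i}\Big).$$
Then $c=|c(i)|$ is independent of $i$, and $c(ti)=(\frac t\ell)c(i)$ for units $t$. Since $E_i=\tau\widehat B(i)(b+a\rho_i)$ and $0\le v(\widehat B(\pm i))\le\Lambda$, we have
\begin{equation}\label{near}
|\Theta(i)-c(i)|\le\Lambda/2.
\end{equation}

Suppose $\ell^2\mid d$. Let $T(i)$ be the mean of $(\frac t\ell)\Theta(ti)$ over the units $t$, so that $|T(i)-c(i)|\le\Lambda/2$. The identity $\sum_{u=0}^{\ell-1}(\{x+\frac u\ell\}-\frac12)=\{\ell x\}-\frac12$ gives $\sum_{u=0}^{\ell-1}\Theta(t+ud/\ell)=\Theta(\ell t)$ for units $t$. Hence $T(\ell)=\ell\,T(1)$. So $c+\Lambda/2\ge3(c-\Lambda/2)$, that is, $c\le\Lambda$. It follows that $(k-1)\mu\le\max|\Theta|\le3\Lambda/2$. Then $P^{k-1}\le(d/3)^3$, contrary to \eqref{big}.

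\emph{Step 3: $f=\frac{d-1}2$.} Since $p$ is not semiprimitive modulo the prime $d$, $f$ is odd. Suppose $f<\frac{d-1}2$. Then $d\ge7$, and $f>1$ by Lemma \ref{poly}(b). Choose $i$ and a square $t$ attaining the maximum $\omega$ of Lemma \ref{osc}. By \eqref{near},
$$9\omega\le(k-1)\omega\le|\Theta(ti)-\Theta(i)|\le\Lambda.$$
So $3p^{9\omega}\le d$, contrary to Lemma \ref{osc}.
\end{proof}

\begin{rem}
For $d=3$, Table 5 is evaluated in \cite{HY}. For $d>3$, the prime $p$ splits in $\Q(\sqrt{-d})$, whose units are $\pm1$. So $R$ and $|S|$ are determined by three conditions: $R^2+dS^2=4q^{k-1}$; $R\equiv2\pmod d$; and the largest power of $p$ dividing $\frac12(R+S\sqrt{-d})$ has exponent $\min(v(E_1),v(E_{-1}))$, which is given by \eqref{val}.
\end{rem}

\begin{exa}
For $q=8$, $k=3$, $e_1=1$, $e_2=3$, we have $d=7$, $R=2$ and $|S|=6$. Table 5 gives the enumerator
$$1+1533z^{427}+511z^{441}+511z^{448}+1533z^{469}+7z^{511}.$$
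\end{exa}

\section{Concluding remarks}
For arbitrary $d$, we have determined the codes $\C_{(\Delta e_1,e_2)}$ with three weights, those with four weights when $k\ge3$ or $q$ is odd, and those with five weights when $k\ge10$. Two questions remain open.

The first is the four-weight case with $k=2$ and $q$ even. By Theorem \ref{foureven}, it is the binary case of the Schmidt--White problem. Lemma \ref{k2}(a) also shows that a formula for the weight distribution of $\C$ valid for all $d$ would give one for every binary irreducible cyclic code.

The second is the five-weight case with $k\le9$. We do not know whether Theorem \ref{five} holds for $4\le k\le9$. It fails for $k=3$: when $q=5$ and $d=4$, the formulas of \cite{HY} give the five weights $88,96,100,112,124$.

\end{document}
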